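\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\bf C}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cT}{{\cal T}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title{Sharp mapping properties of a scattering map on weighted Sobolev spaces in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the scattering map of the defocusing Davey-Stewartson II equation acts on the weighted Sobolev spaces $H^{\alpha,\beta}$. For all $\alpha,\beta\ge0$, its difference from the Fourier transform maps $H^{\alpha,\beta}$ into $H^{\gamma(\beta),\gamma(\alpha)}$, where $\gamma(s)=\min(3s,s+1)$, and is Lipschitz on bounded sets. For a generic potential neither exponent can be raised. We also show that on balls of $L^2$ the scattering map is bi-Lipschitz from $\dot H^s$ to $L^2(|k|^{2s}dk)$ exactly when $|s|<1$.
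\end{abstract}

\section{Introduction}

The subject of this paper is the scattering map $\cR$ attached to the system (\ref{dbar}) below. Fokas and Ablowitz \cite{FA} used it to linearize the Davey-Stewartson II equation, and it is also a tool in the planar inverse conductivity problem \cite{BU}. We ask how closely $\cR$ imitates the Fourier transform on the spaces $H^{\alpha,\beta}$, which we norm by
$$
\|f\|_{H^{\alpha,\beta}}=\max\big(\|\jb{\cdot}^\alpha\hat f\|_{L^2},\ \|\jb{\cdot}^\beta f\|_{L^2}\big),\qquad \jb{x}=(1+|x|^2)^{1/2}.
$$

Beals and Coifman \cite{BC} found that $\cR$ preserves the $L^2$ norm of regular potentials, and Sung \cite{Sung} developed the theory in the Schwartz class. Lipschitz estimates were proved by Brown \cite{Brown} for small potentials in $L^2$, by Perry \cite{Perry} in $H^{1,1}$, and by Astala, Faraco and Rogers \cite{AFR} from $H^{\alpha,\alpha}$ to $L^2$. Our starting point is the main theorem of Brown, Ott and Perry \cite{BOP}, which has two parts:
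\begin{itemize}
\item If $0<\alpha,\beta<1$, then $\cR:H^{\alpha,\beta}\to H^{\beta,\alpha}$ is Lipschitz on bounded sets.
\item If $0<\alpha,\beta<1/2$, then $q\mapsto\cR q-\hat q$ takes bounded sets of $H^{\alpha,\beta}$ to bounded sets of $H^{2\beta,2\alpha}$.
\end{itemize}

Nachman, Regev and Tataru \cite{NRT} later showed that $\cR$ is a diffeomorphism of $L^2$, bi-Lipschitz on balls, and that $|\cR q|$ is dominated by the maximal function of $\hat q$. Nachman, Perry and Tataru remark in the introduction of \cite{NPT} that one can deduce from this that $\cR$, composed with the Fourier transform, is a diffeomorphism of $H^s$ for every $s\ge0$. So the qualitative extension of the first part to all $\alpha,\beta\ge0$ is anticipated there. We know of no improvement of the second part.

Here we find the optimal exponents in the second part for all $\alpha,\beta\ge0$, and prove a Lipschitz estimate with these exponents. For the first part we find the exact range of validity, and the exact range in which the Lipschitz constant depends only on the $L^2$ norms of the potentials. In one dimension, related mapping properties are due to Zhou \cite{Zhou}, and a gain of one derivative for the KdV scattering map is due to Maspero and Schaad \cite{MS}.

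We use the normalizations of \cite{BOP}. Thus $e_k(x)=\exp(\bar k\bar x-kx)$, and
$$
\hat f(k)=\frac1\pi\int_\C e_k(x)f(x)\,dx,\qquad \cC f(x)=\frac1\pi\int_\C\frac{f(y)}{x-y}\,dy .
$$
The Fourier transform is unitary on $L^2$, and $\check f$ denotes its inverse. We have $\widehat{fg}=\pi^{-1}\hat f*\hat g$, $\dbar\,\cC f=f$ and $\widehat{\cC f}(\xi)=-\hat f(\xi)/\bar\xi$. We write
$$
[f]_s=\||\cdot|^sf\|_{L^2}\in[0,\infty]
$$
for the norm of the homogeneous weighted space $\dot L^2_s$, and $B_m$ for the open ball of radius $m$ about $0$ in $L^2$. The letter $C$ denotes a constant that depends only on the exponents involved, unless we say otherwise. The symbol $C(m)$ denotes a quantity of the form $C\exp(Cm^2)$.

For a Schwartz function $q$ and $k\in\C$, the system
\begin{equation}\label{dbar}
\dbar\mu_1=\tfrac12e_kq\bar\mu_2,\qquad \dbar\mu_2=\tfrac12e_kq\bar\mu_1,\qquad \lim_{|x|\to\infty}(\mu_1,\mu_2)=(1,0)
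\end{equation}
has a unique bounded solution \cite{Sung,BOP}. It satisfies $\mu_1=1+T_k\mu_2$ and $\mu_2=T_k\mu_1$, where $T_kf=\frac12\cC(e_kq\bar f)$. In particular $\mu_1-1$ and $\mu_2$ are $O(1/|x|)$. The scattering map and its nonlinear part are
$$
\cR q(k)=\frac1\pi\int_\C e_kq\bar\mu_1\,dx,\qquad \cN q=\cR q-\hat q .
$$
Uniqueness in (\ref{dbar}) shows that $\cR$ shares three symmetries with the Fourier transform:
\begin{equation}\label{sym}
\begin{gathered}
\cR(q(\cdot-y))(k)=e_k(y)\cR q(k),\qquad \cR(e_\ell q)(k)=\cR q(k+\ell),\\
\cR(\lambda q(\lambda\,\cdot))(k)=\lambda^{-1}\cR q(k/\lambda),\quad\lambda>0 .
\end{gathered}
\end{equation}

We take the following facts from \cite[Theorem 1.2]{NRT}. The transform ${\cal S}$ used there is related to ours by $\cR q(k)=-2i\,\overline{{\cal S}(q/2)(-ik)}$.
\begin{itemize}
\item $\cR$ extends to a $C^1$ diffeomorphism of the real Hilbert space $L^2$, and $\|\cR q\|_{L^2}=\|q\|_{L^2}$.
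\item The map $\cJ q=\overline{\cR q}$ is an involution.
\item The derivative of $\cR$ preserves the form $\Im\int f\bar g$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{main}
Put $\gamma(s)=\min(3s,s+1)$.

a) Let $\alpha,\beta\ge0$. Then $\cR$ is a bijection from $H^{\alpha,\beta}$ onto $H^{\beta,\alpha}$. If $q$ and $q'$ have norm at most $M_0$ in $H^{\alpha,\beta}$, then
$$
\|\cR q-\cR q'\|_{H^{\beta,\alpha}}+\|\cN q-\cN q'\|_{H^{\gamma(\beta),\gamma(\alpha)}}\le C(M_0)\|q-q'\|_{H^{\alpha,\beta}} .
$$

b) Let $\alpha,\beta\ge0$. For all $q$ in a dense $G_\delta$ subset of $H^{\alpha,\beta}$, we have $\cN q\in H^{b,a}$ if and only if $b\le\gamma(\beta)$ and $a\le\gamma(\alpha)$.

c) Let $\alpha,\beta<0$. Then $\cR$ is not uniformly continuous into $H^{\beta,\alpha}$ on the Schwartz functions in any ball about the origin of $H^{\alpha,\beta}$.

Since $\cR^{-1}f=\overline{\cR\bar f}$, the same statements hold for $\cR^{-1}$, with $\cR^{-1}f-\check f$ in place of $\cN$.
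\end{theorem}

If exactly one index is negative, replacing it by $0$ changes neither $H^{\alpha,\beta}$ nor $H^{\beta,\alpha}$. Hence $\cR:H^{\alpha,\beta}\to H^{\beta,\alpha}$ is Lipschitz on bounded sets if and only if $\max(\alpha,\beta)\ge0$.

Our second theorem decides when a bound on the $L^2$ norm can replace the bound $M_0$. It concerns the inequalities
\begin{align}
[\cR q-\cR q']_s&\le L\,[\hat q-\hat q']_s, && q,q'\in B_m,\label{U}\\
[\hat q-\hat q']_s&\le L\,[\cR q-\cR q']_s, && q,q'\in B_m.\label{L}
\end{align}

\begin{theorem}\label{mass}
Let $m>0$.

a) If $|s|<1$, then (\ref{U}) and (\ref{L}) hold with $L=C(m)$. Moreover, for $-1<\alpha,\beta<1$ and $q,q'\in B_m$,
\begin{equation}\label{bilip}
C(m)^{-1}\|q-q'\|_{H^{\alpha,\beta}}\le\|\cR q-\cR q'\|_{H^{\beta,\alpha}}\le C(m)\|q-q'\|_{H^{\alpha,\beta}} .
\end{equation}

b) If $|s|\ge1$, neither (\ref{U}) nor (\ref{L}) holds with a finite $L$. If $\alpha,\beta\ge0$ and $\max(\alpha,\beta)\ge1$, the upper bound in (\ref{bilip}) fails for every constant.

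c) For $q'=0$, both (\ref{U}) and (\ref{L}) hold with $L=C(m)$ if $s>-1$, and both fail if $s\le-1$.
\end{theorem}

The case $q'=0$, $|s|<1$ of (\ref{U}) also follows from the maximal function estimate of \cite{NRT}. We do not claim that the growth of our constants in $m$ or $M_0$ is optimal.

Theorem \ref{main} gives a smoothing effect that is uniform in time. The defocusing Davey-Stewartson II flow has the form $q(t)=\cR^{-1}(e^{it\omega}\cR q_0)$, with $\omega(k)$ real. Therefore
$$
\widehat{q(t)}-e^{it\omega}\hat q_0=e^{it\omega}\cN q_0-\cN q(t).
$$
If $q_0\in H^{\alpha,0}$, then $q(t)$ stays bounded in $H^{\alpha,0}$, and so its difference from the linear solution stays bounded in $H^{\gamma(\alpha),0}$.

As in \cite{BOP}, we iterate the equation $\mu_1=1+T_k^2\mu_1$ to write $\cR q=\sum_{j<n}r_j+r^{(n)}$, where
\begin{equation}\label{exp}
r_j(k)=\frac1\pi\int e_kq\,\overline{T_k^{2j}1}\,dx,\qquad r^{(n)}(k)=\frac1\pi\int e_kq\,\overline{T_k^{2n}\mu_1}\,dx .
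\end{equation}
Here $r_0=\hat q$ and $r^{(1)}=\cN q$. The main new ingredient is an estimate for $r_j$ on an annulus in which every one of the $2j+1$ factors gains half a derivative. It allows us to sum the whole series for large $k$ and gives the optimal decay of $\cN q$. The involution $\cJ$ then converts decay into smoothness.

Section \ref{sol} estimates the solutions of (\ref{dbar}) and proves Theorem \ref{mass}a). Section \ref{forms} treats the terms $r_j$. Section \ref{rem} treats the remainder and completes the proof of the positive results. The negative results are proved in the Appendix.

\section{Estimates for the scattering solutions}\label{sol}

We recall a theorem on the fractional integral $I_\theta f=|\cdot|^{\theta-2}*f$, $0<\theta<2$. Let $1<p<\tilde p<\infty$ with $1/\tilde p=1/p-\theta/2$. For a weight $w$ put
$$
A=\sup_P\Big(\frac1{|P|}\int_Pw^{\tilde p}\Big)^{1/\tilde p}\Big(\frac1{|P|}\int_Pw^{-p'}\Big)^{1/p'},
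$$
the supremum being over squares. Then
\begin{equation}\label{MW}
\|wI_\theta f\|_{L^{\tilde p}}\le CA^C\|wf\|_{L^p}.
\end{equation}
This is due to Muckenhoupt and Wheeden \cite{MW}, and the power dependence on $A$ is in \cite[Theorem 2.6]{LMPT}. It applies to $w=|\cdot|^t$ when $-2/\tilde p<t<2/p'$, which is the case of Stein and Weiss \cite{SW}.

For $2<a<\infty$ define
$$
F_ag(k)=\Big(\int|g(k+\xi)|^{a'}|\xi|^{-a'}\,d\xi\Big)^{1/a'} .
$$
The Hausdorff-Young inequality gives, for Schwartz functions $h$,
\begin{equation}\label{HY}
\|\cC(e_kh)\|_{L^a}\le CF_a\hat h(k).
\end{equation}

\begin{lemma}\label{Fa}
If $2<a<\infty$ and $-2/a<s<1-2/a$, then $\||\cdot|^sF_ag\|_{L^a}\le C[g]_s$.
\end{lemma}

\begin{proof}
We have $(F_ag)^{a'}=I_{2-a'}(|g|^{a'})$. Apply (\ref{MW}) with $p=2/a'$, $\tilde p=a/a'$ and $w=|\cdot|^{sa'}$.
\end{proof}

For $b=4$, the next lemma follows, with an unspecified constant, from \cite[Theorem 1.1]{NRT}. We need all $b$. The proof combines the similarity principle with exponential integrability, as Baratchart, Borichev and Chaabi \cite{BBC} do for $L^2$ coefficients.

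\begin{lemma}\label{res}
Let $2<b<\infty$ and $1/p=1/2+1/b$, and let $Q\in B_m$ be a Schwartz function. If $u\in L^b$, $f\in L^p$ and $\dbar u=Q\bar u+f$, then $\|u\|_{L^b}\le C(m)\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
Let $\phi=\cC(Q\bar u/u)$, where the quotient is $0$ if $u=0$. Then $\phi$ is bounded and $\|\nabla\phi\|_{L^2}\le2m$. Since $\dbar(e^{-\phi}u)=e^{-\phi}f$, Liouville's theorem gives $u=e^\phi\,\cC(e^{-\phi}f)$.

Let $\phi_P$ be the mean of $\phi$ on a square $P$. Trudinger's inequality \cite{Tru} states that the mean of $\exp(c|\phi-\phi_P|^2/m^2)$ on $P$ is bounded, for an absolute constant $c>0$. So the mean of $\exp(t|\phi-\phi_P|)$ is at most $C\exp(Ct^2m^2)$. Hence $w=|e^\phi|$ has $A\le C(m)$, and we apply (\ref{MW}) with $\theta=1$.
\end{proof}

Let $q\in B_m$ be a Schwartz function and put $Q=\frac12e_kq$. The functions $v_\pm=\mu_1\pm\mu_2-1\mp\cC Q$ satisfy $\dbar v_\pm=\pm Q\bar v_\pm+Q\,\overline{\cC Q}$. Lemma \ref{res}, H\"older's inequality and (\ref{HY}) give
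\begin{equation}\label{mu}
\|\mu_1-1\|_{L^b_x}+\|\mu_2\|_{L^b_x}\le C(m)F_b\hat q(k),\qquad 2<b<\infty .
\end{equation}

\begin{proposition}\label{diff}
If $|s|<1$ and $q,q'\in B_m$, then
$$
[\cN q-\cN q']_s\le m^2C(m)[\hat q-\hat q']_s .
$$
\end{proposition}

\begin{proof}
We may assume that $q$ and $q'$ are Schwartz functions. Indeed, we can approximate $q'$ in $L^2$ and $\hat q-\hat q'$ in $L^2\cap\dot L^2_s$, and then use the continuity of $\cR$ on $L^2$ and Fatou's lemma.

We first derive a difference formula of the kind used in \cite{NRT}. Put $h=q-q'$, $Q=\frac12e_kq$ and $Q'=\frac12e_kq'$. Let $(\nu_1,\nu_2)$ solve (\ref{dbar}) with potential $-\bar q'$ and parameter $-k$, so that $\dbar\nu_1=-\bar Q'\bar\nu_2$ and $\dbar\nu_2=-\bar Q'\bar\nu_1$. Then
$$
\dbar(\mu_2\nu_1)+\overline{\dbar(\mu_1\nu_2)}=(Q-Q')\bar\mu_1\nu_1+\overline{(Q-Q')\bar\mu_2\nu_2}.
$$
The functions $\mu_2\nu_1-\mu_2$ and $\mu_1\nu_2-\nu_2$ are $O(|x|^{-2})$. So the integral of the left side is $\frac\pi2\cR q+\overline{\int\dbar\nu_2}$. The last term does not depend on $q$, and the choice $q=q'$ shows that it equals $-\frac\pi2\cR q'$. With $\Phi_1=\bar\mu_1\nu_1-1$ and $\Phi_2=\bar\mu_2\nu_2$, we obtain
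$$
\cN q(k)-\cN q'(k)=\frac1\pi\int e_kh\,\Phi_1\,dx+\frac1\pi\overline{\int e_kh\,\Phi_2\,dx}.
$$

Choose $a\in(2,\infty)$ with $-2/a<s<1-2/a$, and let $1/a+1/b=1/2$. Integration by parts and (\ref{HY}) give
$$
\Big|\int e_kh\,\Phi_i\Big|=\Big|\int\cC(e_kh)\,\dbar\Phi_i\Big|\le CF_a\hat h(k)\,\|\nabla\Phi_i\|_{L^{a'}} .
$$
Let $U_t(k)$ be the sum of the $L^t_x$ norms of $\mu_1-1$, $\mu_2$, $\nu_1-1$ and $\nu_2$. By (\ref{mu}) and Lemma \ref{Fa}, $\|U_t\|_{L^t}\le mC(m)$ for $2<t<\infty$. The operator $\nabla\cC$ is bounded on $L^p$ for $1<p<\infty$. So for $1/p=1/2+1/t$,
$$
\|\nabla\mu_1\|_{L^p}+\|\nabla(\mu_2-\cC Q)\|_{L^p}\le CmU_t,\qquad\|\nabla\cC Q\|_{L^2}\le Cm .
$$
We use these bounds with $t=b$ and $t=2b$. Since $1/a'=1/2+1/b$, H\"older's inequality gives
\begin{align*}
\|\nu_1\nabla\mu_1\|_{L^{a'}}&\le\|\nabla\mu_1\|_{L^{a'}}+\|(\nu_1-1)\nabla\mu_1\|_{L^{a'}}\le Cm(U_b+U_{2b}^2),\\
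\|\nu_2\nabla\mu_2\|_{L^{a'}}&\le\|\nu_2\nabla\cC Q\|_{L^{a'}}+\|\nu_2\nabla(\mu_2-\cC Q)\|_{L^{a'}}\le Cm(U_b+U_{2b}^2).
\end{align*}
The same bounds hold with $\mu$ and $\nu$ exchanged. Thus
$$
|\cN q-\cN q'|\le Cm\,(U_b+U_{2b}^2)\,F_a\hat h .
$$
We finish with H\"older's inequality in $k$ and Lemma \ref{Fa}.
\end{proof}

\begin{lemma}\label{dual}
Let $s$ be real. Then (\ref{U}) holds with exponent $s$ if and only if (\ref{L}) holds with exponent $-s$ and the same $m$ and $L$.
\end{lemma}

\begin{proof}
The map $\Psi:\hat q\mapsto\cR q$ is a $C^1$ diffeomorphism of $B_m$. Let $D$ be its derivative at a point. If (\ref{U}) holds, then Fatou's lemma, applied to difference quotients, gives $[Dg]_s\le L[g]_s$ for $g\in L^2$. Hence, for $f,g\in L^2$ with $[f]_{-s}$ and $[g]_s$ finite,
$$
\Big|\Im\int(D^{-1}f)\,\bar g\Big|=\Big|\Im\int f\,\overline{Dg}\Big|\le L[f]_{-s}[g]_s .
$$
So $[D^{-1}f]_{-s}\le L[f]_{-s}$. Integrating the derivative of $\Psi^{-1}$ along the segment from $\cR q'$ to $\cR q$ gives (\ref{L}) with exponent $-s$. For the converse, exchange $\Psi$ and $\Psi^{-1}$.
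\end{proof}

The involution gives three identities that we use repeatedly:
\begin{equation}\label{inv}
\cR(\cJ q)=\bar q,\qquad\widehat{\cJ q}=\overline{(\cR q)^\vee},\qquad(\cN q)^\vee=-\overline{\cN(\cJ q)} .
\end{equation}
The first two restate the definitions, and the third follows by subtracting them.

\begin{proof}[Proof of Theorem \ref{mass}a)]
Proposition \ref{diff} gives (\ref{U}), and Lemma \ref{dual} gives (\ref{L}). Apply both to $e_\ell q$ and $e_\ell q'$, square, and integrate over $|\ell|<1$. Since $\int_{|\ell|<1}|k-\ell|^{2s}d\ell$ is comparable to $\jb{k}^{2s}$, both inequalities also hold with the weight $\jb{k}^s$. We use them for $q,q'$ with $s=\alpha$, and for $\cJ q,\cJ q'$ with $s=\beta$. By (\ref{inv}), this gives (\ref{bilip}).
\end{proof}

\section{Multilinear forms}\label{forms}

Let $q$ be a Schwartz function. For $\hat f\in L^1+L^2$ we have
\begin{equation}\label{That}
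\widehat{T_kf}(\xi)=-\frac1{2\pi\bar\xi}\int\hat q(k+\xi+\eta)\,\overline{\hat f(\eta)}\,d\eta,
\end{equation}
and $\widehat{T_k1}(\xi)=-\hat q(k+\xi)/(2\bar\xi)$. Inserting these in (\ref{exp}) gives, for $j\ge1$,
\begin{equation}\label{rj}
r_j(k)=\frac1{(2\pi)^{2j}}\int_{\C^{2j}}\frac{\hat q(k+\xi_1)\,\overline{\hat q(k+\xi_1+\xi_2)}\,\hat q(k+\xi_2+\xi_3)\cdots\hat q(k+\xi_{2j})}{\xi_1\bar\xi_2\cdots\xi_{2j-1}\bar\xi_{2j}}\,d\xi .
\end{equation}
We will not need any cancellation in this integral. For nonnegative functions $g_i$ we therefore define
$$
\Lambda_j(g_0,\dots,g_{2j})(k)=\int_{\C^{2j}}\frac{\prod_{i=0}^{2j}g_i(k+\xi_i+\xi_{i+1})}{|\xi_1|\cdots|\xi_{2j}|}\,d\xi_1\cdots d\xi_{2j},
$$
with the convention $\xi_0=\xi_{2j+1}=0$. For $\lambda>0$ let
$$
A_\lambda=\{\lambda\le|k|\le2\lambda\},\qquad\|g\|_{X_\lambda}=\big\|\min(1,|\cdot|/\lambda)^{1/2}g\big\|_{L^2}.
$$

\begin{theorem}\label{multi}
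There is an absolute constant $C$ such that, for all $j\ge1$ and $\lambda>0$,
$$
\|\Lambda_j(g_0,\dots,g_{2j})\|_{L^2(A_\lambda)}\le C^j\prod_{i=0}^{2j}\|g_i\|_{X_\lambda}.
$$
\end{theorem}

The proof needs two lemmas. Let $W$ be the space of finite measures $u$ with $|\cdot|u\in L^2$, normed by the total variation plus $[u]_1$. It contains the Dirac mass $\delta_0$. We use the sum spaces
\begin{gather*}
X=L^2+\dot L^2_{1/2},\qquad Y=\dot L^2_{1/2}+\dot L^2_{-1/2},\qquad Z=W+\dot L^2_{1/2},\\
E=L^{4/3}(\{|\xi|<1/4\})+\dot L^2_{1/2},
\end{gather*}
where functions on the disc are extended by zero. The norm of $X$ is equivalent to that of $X_1$, and $X\subset Y$. An inclusion between such spaces always includes the corresponding norm inequality.

By the Sobolev and Hausdorff-Young inequalities, $\|\check f\|_{L^4}\le C\|f\|_E$. Hence
\begin{equation}\label{E}
\|f*h\|_{L^2}\le C\|f\|_E\|h\|_E,\qquad\text{and clearly}\quad\|f\|_{L^2(|\xi|\ge1/4)}\le C\|f\|_E .
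\end{equation}

\begin{lemma}\label{conv}
We have
$$
X*Z\subset Y,\qquad\jb{\cdot}^{-1}Y\subset\dot L^2_{1/2},\qquad|\cdot|^{-1}(X*\dot L^2_{1/2})\subset Z,\qquad Z*X*Z\subset Y+L^\infty .
$$
\end{lemma}

\begin{proof}
It suffices to consider nonnegative functions and measures. From (\ref{E}) and duality,
\begin{equation}\label{c1}
\dot L^2_{1/2}*\dot L^2_{1/2}\subset L^2,\qquad L^2*\dot L^2_{1/2}\subset\dot L^2_{-1/2}.
\end{equation}
Next, $\int|\eta|^{-3/2}|\xi+\eta|^{-1}d\eta=C|\xi|^{-1/2}$. So the Cauchy-Schwarz inequality with the weight $(|\xi|/|\eta|)^{3/4}$ gives
$$
\iint\frac{f(\xi)h(\eta)}{|\xi+\eta|}\,d\xi\,d\eta\le C[f]_{1/2}[h]_{1/2}.
$$
With (\ref{c1}), this shows that $|\cdot|^{-1}(\dot L^2_{1/2}*\dot L^2_{1/2})\subset W$. The second part of (\ref{c1}) shows that $|\cdot|^{-1}(L^2*\dot L^2_{1/2})\subset\dot L^2_{1/2}$. This proves the third inclusion.

Clearly $L^2*W\subset L^2$. The inequality $|\xi+\eta|^{1/2}\le2|\xi|^{1/2}+2|\eta||\xi+\eta|^{-1/2}$ gives
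$$
[f*u]_{1/2}\le2\big\|(|\cdot|^{1/2}f)*u\big\|_{L^2}+2\big[f*(|\cdot|u)\big]_{-1/2}\le C[f]_{1/2}\|u\|_W .
$$
Thus $X*W\subset X$, and with (\ref{c1}) we get the first inclusion. The second holds because $|\xi|^{1/2}\jb{\xi}^{-1}\le\min(|\xi|^{1/2},|\xi|^{-1/2})$.

For the last inclusion, note that $W*X*Z\subset X*Z\subset Y$. In the remaining case both outer factors lie in $\dot L^2_{1/2}$. Their convolution is then in $L^2$, and $L^2*X\subset L^\infty+\dot L^2_{-1/2}$.
\end{proof}

\begin{lemma}\label{bil}
If $|k|\ge1$ and $f,g,h\ge0$, then
\begin{equation}\label{b1}
\iint g(k+\xi+\eta)f(\xi)h(\eta)\,d\xi\,d\eta\le C\|g\|_X\|f\|_E\|h\|_E .
\end{equation}
Consequently the operator $S_gf(\xi)=|\xi|^{-1}\int g(k+\xi+\eta)f(\eta)\,d\eta$ satisfies
\begin{equation}\label{b2}
\|S_gf\|_E\le[S_gf]_{1/2}\le C\|g\|_X\|f\|_E .
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g'+g''$, where $g'$ is the restriction of $g$ to the disc of radius $1/2$ about $0$. Then $\|g'\|_E+\|g''\|_{L^2}\le C\|g\|_X$. The contribution of $g''$ is at most $\|g''\|_{L^2}\|f*h\|_{L^2}$.

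Where $g'(k+\xi+\eta)\ne0$, we have $|\xi|\ge1/4$ or $|\eta|\ge1/4$. The first region contributes at most $\|f\|_{L^2(|\xi|\ge1/4)}\|g'*h(-\,\cdot)\|_{L^2}$, and the second is symmetric. Now (\ref{E}) gives (\ref{b1}). Testing against $\dot L^2_{1/2}\subset E$ gives (\ref{b2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
The estimate is invariant under $g_i\mapsto\lambda g_i(\lambda\,\cdot)$, so we take $\lambda=1$ and $k\in A_1$. Replacing $g_i$ by $g_i+g_i(-\,\cdot)$, we may assume that each $g_i$ is even.

At a given point of the domain of integration, call the index $i$ {\em singular} if $|\xi_i|<1/4$. The indices $0$ and $2j+1$ are always singular. If $i$ is not singular, then
\begin{equation}\label{nonsing}
|\xi_i|^{-1}\le13\jb{k+\xi_i}^{-1}.
\end{equation}

We define functions which do not depend on $k$. Starting from the left, put $u_0=\delta_0$ and
$$
v_i=g_{i-1}*u_{i-1}\quad(i\text{ odd}),\qquad u_i=|\cdot|^{-1}\big(g_{i-1}*(\jb{\cdot}^{-1}v_{i-1})\big)\quad(i\text{ even}).
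$$
Starting from the right, put $\tilde u_{2j+1}=\delta_0$ and
$$
\tilde v_i=g_i*\tilde u_{i+1}\quad(i\text{ even}),\qquad\tilde u_i=|\cdot|^{-1}\big(g_i*(\jb{\cdot}^{-1}\tilde v_{i+1})\big)\quad(i\text{ odd}).
$$
All of these are even. By Lemma \ref{conv} and induction,
\begin{equation}\label{uv}
\|u_i\|_Z,\ \|v_i\|_Y\le C^j\prod_{l<i}\|g_l\|_X,\qquad\|\tilde u_i\|_Z,\ \|\tilde v_i\|_Y\le C^j\prod_{l\ge i}\|g_l\|_X .
\end{equation}

These functions bound partial integrals of $\Lambda_j$. Take the factors $g_0,\dots,g_{i-1}$ and $|\xi_1|^{-1},\dots,|\xi_{i-1}|^{-1}$ of the integrand. Integrate their product in $\xi_1,\dots,\xi_{i-1}$ over the set where no odd index below $i$ is singular. By (\ref{nonsing}) and induction, the result is at most $13^jv_i(k+\xi_i)$ if $i$ is odd, and at most $13^j|\xi_i|u_i(\xi_i)$ if $i\ge2$ is even.

Likewise, let $i$ be even, and take the factors $g_i,\dots,g_{2j}$ and $|\xi_{i+1}|^{-1},\dots,|\xi_{2j}|^{-1}$. Their integral in $\xi_{i+1},\dots,\xi_{2j}$, over the set where no even index above $i$ is singular, is at most $13^j\tilde v_i(k+\xi_i)$.

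Let $a$ be the largest even singular index and $b$ the smallest odd singular index. We split the domain into $(j+1)^2$ parts according to the value of $(a,b)$. It is enough to estimate each part.

{\em Case 1: $a<b$.} No odd index below $a$ and no even index above $a$ is singular. So this part is at most
$$
C^j\int\tilde v_a(k+\xi)\,u_a(\xi)\,d\xi=C^j(u_a*g_a*\tilde u_{a+1})(k).
$$
Functions in $Y+L^\infty$ are square integrable on $A_1$. The last inclusion of Lemma \ref{conv} and (\ref{uv}) give the required bound.

{\em Case 2: $b<a$.} Now $1\le b<a\le2j$. Let $V$ and $\tilde V$ be the restrictions of $v_b$ and $\tilde v_a$ to $\{3/4\le|\xi|\le9/4\}$, so that $\|V\|_{L^2}\le C\|v_b\|_Y$ and $\|\tilde V\|_{L^2}\le C\|\tilde v_a\|_Y$. Put $f_k(\xi)=V(k+\xi)/|\xi|$ for $|\xi|<1/4$ and $f_k=0$ elsewhere, and define $\tilde f_k$ from $\tilde V$ in the same way. This part is at most
$$
C^j\int f_k(\xi_b)\,\frac{\prod_{l=b}^{a-1}g_l(k+\xi_l+\xi_{l+1})}{\prod_{b<l<a}|\xi_l|}\,\tilde f_k(\xi_a)\,d\xi_b\cdots d\xi_a .
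$$
We have $\|f_k\|_E\le\|f_k\|_{L^{4/3}}\le F_4V(k)$, and similarly for $\tilde f_k$. Applying (\ref{b2}) $a-b-1$ times and (\ref{b1}) once, we bound the last display by
$$
C^jF_4V(k)\,F_4\tilde V(k)\prod_{l=b}^{a-1}\|g_l\|_X .
$$
By Lemma \ref{Fa}, $\|F_4V\,F_4\tilde V\|_{L^2}\le C\|V\|_{L^2}\|\tilde V\|_{L^2}$. Now (\ref{uv}) completes the proof.
\end{proof}

\begin{proposition}\label{term}
Let $s>0$, $\sigma=\min(s,1/2)$ and $j\ge1$. With $C$ depending only on $s$,
$$
[\Lambda_j(g_0,\dots,g_{2j})]_{s+2j\sigma}\le C^j\sum_{i=0}^{2j}[g_i]_s\prod_{l\ne i}[g_l]_\sigma .
$$
\end{proposition}

\begin{proof}
The alternating sum of the arguments $k+\xi_i+\xi_{i+1}$ is $k$. So for $k\in A_\lambda$, one of them has modulus at least $\lambda/(2j+1)$. Also $\|g\|_{X_\lambda}\le\|g\|_{L^2}$ and $\|g\|_{X_\lambda}\le\lambda^{-\sigma}[g]_\sigma$. Theorem \ref{multi} therefore gives
$$
\lambda^{2j\sigma}\|\Lambda_j\|_{L^2(A_\lambda)}\le C^j\sum_i\|g_i\|_{L^2(|\xi|\ge\lambda/(2j+1))}\prod_{l\ne i}[g_l]_\sigma .
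$$
Multiply by $\lambda^s$ and take the $\ell^2$ norm over dyadic $\lambda$. The result follows because
$$
\sum_\lambda\lambda^{2s}\|g\|^2_{L^2(|\xi|\ge\lambda/(2j+1))}\le C(2j+1)^{2s}[g]_s^2 .\qedhere
$$
\end{proof}

\section{The remainder term}\label{rem}

We first show that the series converges for large $k$. The smallness of $T_k^2$ or $T_k$ for large $k$ was used earlier in \cite{Perry,AFR,NRT}.

\begin{lemma}\label{series}
There is an absolute constant $c_0>0$ with the following property. If $q$ is a Schwartz function and $\|\hat q\|_{X_\lambda}\le c_0$, then $\cR q(k)=\sum_{j\ge0}r_j(k)$ for $|k|\ge\lambda$.
\end{lemma}

\begin{proof}
By scaling, let $\lambda=1$. If $c_0$ is small, (\ref{That}) and (\ref{b2}) give $[\widehat{T_kf}]_{1/2}\le\frac12[\hat f]_{1/2}$. The Fourier transform of $e_kq\bar\mu_1$ lies in $L^2\cap L^\infty$, so $[\hat\mu_2]_{1/2}<\infty$. By Sobolev's inequality, $T_k^{2n}\mu_1=T_k^{2n-1}\mu_2$ tends to zero in $L^4$. Since $q\in L^{4/3}$, we have $r^{(n)}(k)\to0$.
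\end{proof}

\begin{proposition}\label{decay}
Let $s>0$, $\sigma=\min(s,1/2)$, $n\ge1$ and $M\ge1$. There is a constant $C_1=C_1(s)\ge1$ such that, with $K=(C_1M)^{1/\sigma}$,
\begin{equation}\label{high}
\big\||k|^{s+2n\sigma}\big(r^{(n)}(q)-r^{(n)}(q')\big)\big\|_{L^2(|k|\ge K)}\le CM^{2n}\|q-q'\|_{H^{s,0}}
\end{equation}
for all Schwartz functions $q,q'$ of norm at most $M$ in $H^{s,0}$.

Moreover, if $s\ge0$ and $q,q'\in B_m$ have norm at most $M$ in $H^{s,0}$, then
\begin{equation}\label{Ndecay}
\|\cN q-\cN q'\|_{H^{0,\gamma(s)}}\le C(m)M^C\|q-q'\|_{H^{s,0}} .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{rj}), $r_j(q)-r_j(q')$ is a sum of $2j+1$ terms. Each is dominated by a form $\Lambda_j$ in which one argument is $|\hat q-\hat q'|$ and the others are $|\hat q|$ or $|\hat q'|$. Proposition \ref{term} gives
$$
[r_j(q)-r_j(q')]_{s+2j\sigma}\le C_2^jM^{2j}\|q-q'\|_{H^{s,0}},
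$$
with $C_2$ depending only on $s$. Choose $C_1\ge\max(1,1/c_0)$ with $C_1^2\ge2C_2$. Since $\|\hat q\|_{X_K}\le K^{-\sigma}M\le c_0$, Lemma \ref{series} applies to $q$, and likewise to $q'$, on $|k|\ge K$. The left side of (\ref{high}) is therefore at most
$$
\sum_{j\ge n}K^{-2(j-n)\sigma}C_2^jM^{2j}\|q-q'\|_{H^{s,0}}\le2C_2^nM^{2n}\|q-q'\|_{H^{s,0}} .
$$

For $s=0$, (\ref{Ndecay}) is contained in Proposition \ref{diff}. For $s>0$ we note that $\gamma(s)=s+2\sigma$. We use (\ref{high}) with $n=1$ on $|k|\ge K$, and Proposition \ref{diff} with exponent $0$ on $|k|\le K$. This proves (\ref{Ndecay}) for Schwartz functions. Density and Fatou's lemma give the general case.
\end{proof}

We next convert decay into smoothness.

\begin{proposition}\label{smooth}
Let $\beta\ge0$, and let $q,q'$ have norm at most $M_0$ in $H^{0,\beta}$. Then
$$
\|\cJ q-\cJ q'\|_{H^{\beta,0}}\le C(M_0)\|q-q'\|_{H^{0,\beta}} .
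$$
\end{proposition}

\begin{proof}
The case $\beta=0$ is in Theorem \ref{mass}a), so let $\beta>0$ and $\sigma=\min(\beta,1/2)$. Put $p=\cJ q$ and $p'=\cJ q'$. These have $L^2$ norm at most $M_0$, and by (\ref{inv}),
\begin{equation}\label{fix}
\hat p=\bar q-\cN p .
\end{equation}

From (\ref{bilip}) we have $\|p\|_{H^{\sigma,0}}\le C(M_0)$. Suppose that $\|p\|_{H^{s,0}}\le C(M_0)$ for some $s\in[\sigma,\beta]$. Since $\gamma(s)\ge s+2\sigma$ and $\cN0=0$, (\ref{Ndecay}) gives $\|\cN p\|_{H^{0,s+2\sigma}}\le C(M_0)$. By (\ref{fix}), the bound on $p$ then holds with $s$ replaced by $\min(\beta,s+2\sigma)$. After finitely many steps we have $\|p\|_{H^{\beta,0}}\le C(M_0)$, and the same holds for $p'$.

Now let $\rho\ge1$. We estimate $\jb{x}^\beta(\hat p-\hat p')$ directly where $\jb{x}\le\rho$, and by (\ref{fix}) elsewhere. Using (\ref{Ndecay}) with $s=\beta$, we get
\begin{align*}
\|p-p'\|_{H^{\beta,0}}&\le\rho^\beta\|p-p'\|_{L^2}+\|q-q'\|_{H^{0,\beta}}+\rho^{-2\sigma}\|\cN p-\cN p'\|_{H^{0,\gamma(\beta)}}\\
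&\le\rho^\beta C(M_0)\|q-q'\|_{H^{0,\beta}}+\rho^{-2\sigma}C(M_0)\|p-p'\|_{H^{\beta,0}} .
\end{align*}
The left side is finite. We choose $\rho$ so that the last coefficient is $1/2$ and absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}a)]
The estimate for $\cN q-\cN q'$ in $H^{0,\gamma(\alpha)}$ is (\ref{Ndecay}). By (\ref{inv}), (\ref{Ndecay}) and Proposition \ref{smooth},
\begin{align*}
\|\cN q-\cN q'\|_{H^{\gamma(\beta),0}}&=\|\cN(\cJ q)-\cN(\cJ q')\|_{H^{0,\gamma(\beta)}}\\
&\le C(M_0)\|\cJ q-\cJ q'\|_{H^{\beta,0}}\le C(M_0)\|q-q'\|_{H^{0,\beta}} .
\end{align*}
The estimate for $\cR$ follows, because $\gamma(s)\ge s$ and the Fourier transform is an isometry from $H^{\alpha,\beta}$ onto $H^{\beta,\alpha}$. Finally, the involution $\cJ$ maps each of these two spaces into the other, so $\cR$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}c) for $s>-1$]
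By part a) we may assume that $s\ge1$. Both inequalities are invariant under the dilation in (\ref{sym}). If $0<[\hat q]_s<\infty$, dilate so that $[\hat q]_s=\|q\|_{L^2}$. Then $\|q\|_{H^{s,0}}\le C\|q\|_{L^2}\le Cm$, and Theorem \ref{main}a) gives $[\cR q]_s\le C(m)[\hat q]_s$. For the reverse inequality, dilate so that $[\cR q]_s=\|q\|_{L^2}$ and apply the theorem to $\cR^{-1}$ on $H^{0,s}$.
\end{proof}

\appendix
\section{Appendix: Sharpness}

By (\ref{rj}), $r_1=\cT(\hat q,\hat q,\hat q)$, where
$$
\cT(g_0,g_1,g_2)(k)=\frac1{4\pi^2}\iint\frac{g_0(k+\xi)\,\overline{g_1(k+\xi+\eta)}\,g_2(k+\eta)}{\xi\bar\eta}\,d\xi\,d\eta .
$$
We abbreviate $\cT(g,g,g)$ to $\cT g$. If $\|\hat q\|_{X_\lambda}$ is below a small absolute constant, Theorem \ref{multi} and Lemma \ref{series} give
\begin{equation}\label{cubic}
\|\cN q-\cT\hat q\|_{L^2(A_\lambda)}\le C\|\hat q\|_{X_\lambda}^5 .
\end{equation}
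By continuity this holds for $q\in L^2$.

Fix a nonnegative $\psi\in C_c^\infty$, supported in the open sector $\{3/2+z:z\ne0,\ |\arg z|<\pi/8\}$ and positive at $5/2$ and $7/2$. For $k=3/2$ we have $\Re(1/(\xi\bar\eta))>0$ on the support of the integrand of $\cT\psi$, and the numerator is positive near $\xi=\eta=1$. Since $\cT\psi$ is continuous, there is an open disc $\Delta\subset A_1$ about $3/2$ on which
\begin{equation}\label{disc}
\psi=0\qquad\text{and}\qquad\cT\psi\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}b)]
For $a>\gamma(\alpha)$ and $n\ge1$, the set
$$
\{q\in H^{\alpha,\beta}:[\cN q]_a\le n\}
$$
is closed, by Fatou's lemma. We claim that its interior is empty. By density it suffices to consider a point $q_0\ne0$ with $g=\hat q_0\in C_c^\infty$. For each small $\delta>0$ and all large $\lambda$, we will find $h$ with
\begin{equation}\label{goal}
\|h\|_{H^{\alpha,\beta}}\le C\delta,\qquad\|\cN(q_0+h)\|_{L^2(A_\lambda)}\ge c(\delta)\lambda^{-\gamma(\alpha)},
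\end{equation}
where $c(\delta)>0$. Letting $\lambda\to\infty$ then proves the claim. In this proof constants may depend on $q_0$, and $\tau=\delta\lambda^{-\alpha}$.

{\em Case 1: $\alpha<1/2$.} Let $\hat h=\tau\lambda^{-1}\psi(\cdot/\lambda)$. The first part of (\ref{goal}) holds for $\lambda\ge1$. We have $\|\hat h\|_{X_\lambda}\le C\tau$, while $\|g\|_{X_\lambda}\le C\lambda^{-1/2}=o(\tau)$. By scaling and (\ref{disc}), $\|\cT\hat h\|_{L^2(A_\lambda)}=c\tau^3$ with $c>0$. Theorem \ref{multi} and (\ref{cubic}) now give
$$
\|\cN(q_0+h)\|_{L^2(A_\lambda)}\ge c\tau^3-o(\tau^3)-C\tau^5 ,
$$
and (\ref{goal}) follows.

{\em Case 2: $\alpha\ge1/2$.} The function $G(\xi)=\int\overline{g(\zeta+\xi)}g(\zeta)\,d\zeta$ is continuous and $G(0)>0$. So we can choose $\chi\in C_c^\infty$ for which the continuous function
$$
\Theta(\ell)=\int\chi(\ell+\xi)\,G(\xi)\,\Re(1/\xi)\,d\xi
$$
is nonzero at $\ell=0$. Put $\kappa=3\lambda/2$ and $\hat h=\tau\chi(\cdot-\kappa)$. Again $\|h\|_{H^{\alpha,\beta}}\le C\delta$.

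Consider $k=\kappa+\ell$ with $|\ell|\le1$. The function $\cT(g_0,g_1,g_2)$ is supported in $\operatorname{supp}g_0-\operatorname{supp}g_1+\operatorname{supp}g_2$. So for large $\lambda$, only three terms of $\cT(g+\hat h)$ can be nonzero at $k$, namely $\cT(\hat h,g,g)$, $\cT(g,g,\hat h)$ and $\cT\hat h$. In the first we have $\eta=-\kappa+O(1)$ on the support of the integrand, and in the second $\xi=-\kappa+O(1)$. Hence
$$
\big(\cT(\hat h,g,g)+\cT(g,g,\hat h)\big)(\kappa+\ell)=-\frac{\tau}{2\pi^2\kappa}\Theta(\ell)+O(\tau\lambda^{-2}).
$$
The third term has norm at most $C\tau^3\le C\delta^2\tau/\lambda$ in $L^2(A_\lambda)$. By (\ref{high}) with $n=2$ and $q'=0$, the norm of $r^{(2)}(q_0+h)$ there is at most $C\lambda^{-\alpha-2}$. Thus
$$
\|\cN(q_0+h)\|_{L^2(A_\lambda)}\ge(c\delta-C\delta^3)\lambda^{-\alpha-1}-C\lambda^{-\alpha-2},
$$
and (\ref{goal}) follows.

Let $a$ run through the rationals above $\gamma(\alpha)$, and $n$ through the positive integers. Baire's theorem gives a dense $G_\delta$ set ${\cal G}_{\alpha,\beta}\subset H^{\alpha,\beta}$ on which $\cN q\notin H^{0,a}$ for every $a>\gamma(\alpha)$. By part a), $\cJ:H^{\beta,\alpha}\to H^{\alpha,\beta}$ is a homeomorphism, so $\cJ({\cal G}_{\beta,\alpha})$ is also a dense $G_\delta$ in $H^{\alpha,\beta}$. On this set, (\ref{inv}) shows that $\cN q\notin H^{b,0}$ for every $b>\gamma(\beta)$. The intersection of the two sets has the required property.
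\end{proof}

\begin{proof}[Proof of Theorem \ref{main}c)]
We first show that
\begin{equation}\label{two}
|\cR q|\le2\qquad\text{for }q\in C_c^\infty(\{|x|<1\}).
\end{equation}
The argument is the one used by Astala and P\"aiv\"arinta \cite{AP} for their scattering coefficient. For $|c|=1$, the function $u=c\mu_1+\bar c\mu_2$ solves $\dbar u=\frac12e_kq\bar u$ and tends to $c$. As in Lemma \ref{res}, $u=ce^\phi$, so $u$ has no zeros. Since $c$ is arbitrary, $|\mu_2|\ne|\mu_1|$ everywhere, and hence $|\mu_2|<|\mu_1|$. The quotient $\mu_2/\mu_1$ is holomorphic in $|x|>1$ and equals $\cR q(k)/(2x)+O(|x|^{-2})$. Schwarz's lemma gives (\ref{two}).

Fix $\varphi\in C_c^\infty(\{|x|<1\})$ with $\|\varphi\|_{L^2}=1$, and let $\epsilon>0$. Put $f=t\varphi$ with $t\ge1$. Let $w(k)$ be the mean of $\Re e_k(y)$ over $|y|<\epsilon$. Then $|w|\le1$ and $w(k)\to0$ as $k\to\infty$. By (\ref{sym}), the mean over $|y|<\epsilon$ of $\|\cR(f(\cdot-y))-\cR f\|_{L^2}^2$ is
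$$
2t^2-2\int w\,|\cR f|^2\,dk .
$$
By (\ref{two}), the integral is $o(t^2)$ as $t\to\infty$. So for large $t$ there is a translate $f'$ of $f$ with
$$
\|f\|_{L^2}=\|f'\|_{L^2}=t,\qquad\|f-f'\|_{L^2}\le C\epsilon t,\qquad\|\cR f-\cR f'\|_{L^2}\ge t .
$$

Given $\delta\in(0,1)$, choose $k_0$ with $\jb{k_0}^\alpha=\delta/t$. Put $q(x)=e_{-k_0}(x)\lambda f(\lambda(x-x_0))$, and define $q'$ from $f'$ in the same way. By (\ref{sym}), the $L^2$ norms of $\hat q$, $\hat q'$, $\hat q-\hat q'$ and $\cR q-\cR q'$ with the weight $\jb{k}^\alpha$ do not depend on $x_0$. As $\lambda\to0$, they tend to $\delta/t$ times the corresponding unweighted norms for $f$ and $f'$. For fixed $\lambda$, the norms of $q$ and $q'$ with the weight $\jb{x}^\beta$ tend to zero as $x_0\to\infty$. Taking $\lambda$ small and then $x_0$ large, we obtain
$$
\|q\|_{H^{\alpha,\beta}},\ \|q'\|_{H^{\alpha,\beta}}\le2\delta,\qquad\|q-q'\|_{H^{\alpha,\beta}}\le C\epsilon\delta,\qquad\|\cR q-\cR q'\|_{H^{\beta,\alpha}}\ge\delta/2 .
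$$
Since $\epsilon$ is arbitrary, this proves c).
\end{proof}

\begin{proof}[Proof of the negative statements in Theorem \ref{mass}]
Let $s\le-1$ and let $\epsilon>0$ be small. If $\hat q=\epsilon\psi$, then (\ref{cubic}) and (\ref{disc}) give
$$
\cR q=\epsilon^3\cT\psi+O(\epsilon^5)\quad\text{in }L^2(\Delta).
$$
If instead $\cR q=\epsilon\psi$, then $\hat q=\epsilon\psi+O(\epsilon^3)$ in $L^2$ by Proposition \ref{diff}. With (\ref{cubic}) and Theorem \ref{multi}, this gives
$$
\hat q=-\cN q=-\epsilon^3\cT\psi+O(\epsilon^5)\quad\text{in }L^2(\Delta).
$$

In each case one of $\hat q$ and $\cR q$ is $\epsilon\psi$, and the other is a function $f$ which is not zero almost everywhere in $\Delta$. Choose a Lebesgue point $k_0\in\Delta$ of $|f|^2$ with $f(k_0)\ne0$. Then
$$
[f(\cdot+k_0)]_s=\infty,\qquad[\psi(\cdot+k_0)]_s<\infty .
$$
So the potentials $e_{k_0}q$ violate (\ref{U}) and (\ref{L}), respectively, with $q'=0$. By Lemma \ref{dual}, (\ref{U}) and (\ref{L}) also fail for $s\ge1$.

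Finally, let $\alpha,\beta\ge0$ and suppose that the upper bound in (\ref{bilip}) holds with some constant $L$. Apply it to $\lambda q(\lambda\,\cdot)$ and $\lambda q'(\lambda\,\cdot)$, where $q,q'\in B_m$ are Schwartz functions. If $\alpha\ge1$, dividing by $\lambda^\alpha$ and letting $\lambda\to\infty$ gives (\ref{U}) with $s=\alpha$. If $\beta\ge1$, multiplying by $\lambda^\beta$ and letting $\lambda\to0$ gives
$$
[(\cR q-\cR q')^\vee]_\beta\le L[q-q']_\beta .
$$
Both inequalities extend to $B_m$ by approximation, as in Proposition \ref{diff}. By (\ref{inv}), the second is (\ref{L}) with $s=\beta$ for $\cJ q$ and $\cJ q'$. In either case we have a contradiction.
\end{proof}

\end{document}
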